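\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[prop]{Example}

\newcommand{\Eq}{\mathrel{=^{?}}}
\newcommand{\BC}{\mathcal{BC}}
\newcommand{\DBC}{\mathcal{DBC}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\nil}{\mathit{nil}}
\newcommand{\cons}{\mathit{cons}}
\newcommand{\bc}{\mathit{bc}}
\newcommand{\db}{\mathit{db}}

\begin{document}

\title{Unification modulo Block Chaining by Unfolding to Least Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Equational unification, Block chaining, Unification type}

\begin{abstract}
We revisit unification modulo the 2-sorted theories of block chaining
introduced by Anantharaman, Bouchard, Narendran and Rusinowitch.
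Unifiability is decidable in polynomial time when the chaining function is
free, and is NP-complete for the XOR-based CBC mode and for an abstract
cipher-decipher scheme. We derive all three results from one substitution,
which takes the place of their inference system. Each list variable is
unfolded to the least length that the problem allows. This leaves at most
quadratically many new equations between elements, together with equations
between tails that are always solvable. The same substitution shows that the
first theory is finitary. The other two were also stated to be finitary; we
show that they are not.
\end{abstract}

\maketitle

\section{Introduction}

To \emph{chain} a list $a_1,\dots,a_k$ is to compute $b_i=h(a_i,b_{i-1})$ for
$i=1,\dots,k$, starting from a given $b_0$. If $h$ is addition, the $b_i$ are
running sums. If $h(x,y)=e(x\oplus y)$, where $e$ is encryption under a fixed
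key and $\oplus$ is exclusive-or, they are the ciphertext blocks of the
Cipher Block Chaining (CBC) mode.

With protocol analysis in view, Anantharaman, Bouchard, Narendran and
Rusinowitch~\cite{LMCS,LATA} expressed chaining by equations on lists. They
studied three theories: $\BC_0$, where $h$ is free; $\BC_1$, where $h$ is as
in CBC; and $\DBC$, which also has a deciphering operation. The main results
of~\cite{LMCS} are that unifiability is in P for $\BC_0$ and is NP-complete for
$\BC_1$ and $\DBC$, by a procedure that treats the solver for elements as a
black box. Their proof, the only one we know of, uses twenty-six inference
rules, a propagation graph, and a termination argument that controls the
fresh variables created by the rules.

Our proof rests on two observations. Chaining preserves length, so the least
possible lengths of the list variables can be computed in advance. Once the
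lists have been written out to these lengths, the equations on their tails
contain no $\cons$, and $\nil$ solves them all. There is thus no rule system
to analyze.

The standard form and the separation of lists from elements come
from~\cite{LMCS}, and our unfolding is a closed form for repeated use of the
splitting rules given there. Solving for lengths first is a familiar device
for word equations; for other list theories, with reverse and length
operators, see~\cite{Reverse}. The arguments about elements adapt known ones,
which we credit where they appear.

Section~\ref{prelim} fixes notation. Section~\ref{unfold} contains the
reduction from lists to elements, for all the theories at once.
Section~\ref{solve} applies it to $\BC_0$ and $\BC_1$, and
Section~\ref{dbc} to $\DBC$. No result of~\cite{LMCS} is assumed.

\medskip
\emph{Note:} It is also stated in~\cite[Sections 4 and 5]{LMCS} that all three
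theories are finitary, the inference rules producing complete sets of
unifiers. We prove finitariness for $\BC_0$. For $\BC_1$ and $\DBC$ it is
false (Propositions~\ref{bc1-inf} and~\ref{dbc-inf}). For $\BC_1$ the rules can
even reject a solvable problem (Example~\ref{example}), so our proof also
repairs the NP upper bound for that theory.

\section{Notation and Preliminaries}\label{prelim}

There are two disjoint sorts, \emph{element} and \emph{list}, with variables
in lower and upper case respectively. Elements are built from variables, free
constants, and symbols that take only elements as arguments, among them a
binary $h$. They are subject to an equational theory $E$, the \emph{element
theory}. Lists are built from list variables and $\nil$ by $\cons(a,S)$,
$\bc(S,a)$ and possibly $\db(S,a)$, where $a$ is an element and $S$ a list. The
axioms for $\bc$ are
\begin{align}
\bc(\nil,z)&=\nil, \label{a1}\\
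\bc(\cons(x,Y),z)&=\cons(h(x,z),\,\bc(Y,h(x,z))). \label{a2}
\end{align}
When $\db$ is present, $E$ must have a symbol $g$ satisfying $g(h(x,y),y)=x$,
and we add
\begin{align}
\db(\nil,z)&=\nil, \label{a3}\\
\db(\cons(x,Y),z)&=\cons(g(x,z),\,\db(Y,x)), \label{a4}\\
\db(\bc(X,z),z)&=X. \label{a5}
\end{align}
The three theories of~\cite{LMCS} are the following instances.
\begin{itemize}
\item $\BC_0$: there is no $\db$, and $E$ is empty.
\item $\BC_1$: there is no $\db$, and $E$ says that $\oplus$ is associative and
commutative, $x\oplus0=x$, $x\oplus x=0$, and $h(x,y)=e(x\oplus y)$, where $e$
is a free unary symbol.
\item $\DBC$: $\db$ is present, and $E=\{g(h(x,y),y)=x\}$.
\end{itemize}

We write $\approx$ for equality modulo the whole theory. Elements have no
list subterms, so on elements $\approx$ is equality modulo $E$. We abbreviate
$\cons(a_1,\dots\cons(a_k,R)\dots)$ to $[a_1,\dots,a_k\mid R]$, and omit $R$ when it
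is $\nil$. The \emph{length} $|S|$ of a list term $S$ is its number of
occurrences of $\cons$. The following routine lemma is proved in the Appendix.

\begin{lem}\label{nf}
With elements taken modulo $E$, the list axioms, read from left to right, are
convergent. Every normal form is $[a_1,\dots,a_k\mid R]$, where $R$ is $\nil$ or
is a variable under zero or more applications of $\bc$ and $\db$. Moreover:
\begin{enumerate}
\item[(i)] if $S\approx T$, then $|S|=|T|$;
\item[(ii)] if $|S|\ge k$, then $S\approx[a_1,\dots,a_k\mid S']$ for some
$a_1,\dots,a_k,S'$;
\item[(iii)] $\cons(a,S)\approx\cons(b,T)$ if and only if $a\approx b$ and
$S\approx T$.
\end{enumerate}
\end{lem}

If $S$ has normal form $[a_1,\dots,a_k\mid R]$, then by \eqref{a1} and \eqref{a2}
the normal form of $\bc(S,b_0)$ is
\begin{equation}\label{bcnf}
[b_1,\dots,b_k\mid R^\circ],\qquad b_i=h(a_i,b_{i-1}),\qquad
R^\circ=\begin{cases}\nil&\text{if }R=\nil,\\ \bc(R,b_k)&\text{otherwise.}\end{cases}
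\end{equation}

A \emph{problem} is a finite set of equations. Substitutions are written on
the right. A set of unifiers is \emph{complete} if every unifier agrees, modulo
$\approx$ and on the variables of the problem, with an instance of one of its
members. A theory is \emph{finitary} if every problem has a finite complete
set of unifiers. By naming subterms with fresh variables, we may assume that a
problem is in \emph{standard form}: each list equation is one of
\[
U\Eq V,\quad U\Eq\nil,\quad U\Eq\cons(x,V),\quad U\Eq\bc(V,x),\quad U\Eq\db(V,x).
\]

We use two facts about syntactic unification~\cite{BS}. It is decidable in
polynomial time. Also, the standard algorithm (deletion, orientation,
decomposition, variable elimination) ends in a symbol clash, in an occur-check
failure, or in a solved form $\{x_i\Eq t_i\}$; in the last case
$\{x_i\mapsto t_i\}$ is a most general unifier (mgu).

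\section{Unfolding the List-Equations}\label{unfold}

Let $\p$ be a problem in standard form, with $n$ equations. Its \emph{length
equations}, in unknowns $\lambda(U)\in\mathbb N$, are $\lambda(U)=0$ for each
$U\Eq\nil$, $\lambda(U)=\lambda(V)+1$ for each $U\Eq\cons(x,V)$, and
$\lambda(U)=\lambda(V)$ for each list equation of the other three kinds.

\begin{lem}\label{least}
If the length equations are solvable, they have a pointwise least solution
$\ell$, with values at most $n$. One can test solvability and compute $\ell$ in
polynomial time.
\end{lem}

\begin{proof}
Join two list variables when they occur in the same equation, and take a
spanning tree of each connected component. The equations along the tree
determine the values on the component up to an additive constant, and
neighbors differ by at most $1$. Choose the constant so that the minimum is
$0$. This defines $\ell$, with values at most $n$.

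On each component, any solution $\lambda$ equals $\ell+d$ for some constant
$d\ge0$. So if $\lambda$ exists, $\ell$ is a solution too: equations with two
variables are invariant under the shift, and $\lambda(U)=0$ forces $\ell(U)=0$.
It therefore suffices to test $\ell$.
\end{proof}

Suppose that $\ell$ exists. For each list variable $U$ take fresh variables
$u_1,\dots,u_{\ell(U)}$ and $U'$, and let $\rho$ be the substitution
\[
U\;\mapsto\;[u_1,\dots,u_{\ell(U)}\mid U'].
\]
Each list equation of $\p$ is replaced according to the table below, where
$k=\ell(U)$ and $i$ ranges over $1,\dots,k$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l}
\text{list equation}&\text{element equations}&\text{tail equation}&\text{convention}\\ \hline
U\Eq\nil&\text{none}&U'\Eq\nil&\\
U\Eq V&u_i\Eq v_i&U'\Eq V'&\\
U\Eq\cons(x,V)&u_i\Eq v_{i-1}&U'\Eq V'&v_0=x\\
U\Eq\bc(V,x)&u_i\Eq h(v_i,u_{i-1})&U'\Eq\bc(V',u_k)&u_0=x\\
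U\Eq\db(V,x)&u_i\Eq g(v_i,v_{i-1})&U'\Eq\db(V',v_k)&v_0=x
\end{array}
\]
Let $\T$ be the set of tail equations. Let $\E$ consist of the element equations
of $\p$ and the at most $n^2$ new ones.

\begin{prop}\label{main}
If the length equations are unsolvable, $\p$ has no unifier. Otherwise the
unifiers of $\p$ are, modulo $\approx$ and on the variables of $\p$, exactly the
substitutions $\rho\tau$ where $\tau$ unifies $\E\cup\T$.
\end{prop}

\begin{proof}
Let $\sigma$ unify $\p$. By Lemma~\ref{nf}(i), $\lambda(U)=|U\sigma|$ solves the
length equations. Hence $|U\sigma|\ge\ell(U)$ for every $U$, and by
Lemma~\ref{nf}(ii), $\sigma$ has the form $\rho\tau$.

It remains to see that $\rho\tau$ solves a list equation if and only if $\tau$
solves the rest of its row. For the first row $k=0$, and for the next two this
is Lemma~\ref{nf}(iii). For the fourth, if $k>0$, then by \eqref{a2} and
Lemma~\ref{nf}(iii) the equation
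$[u_1,\dots,u_k\mid U']\Eq\bc([v_1,\dots,v_k\mid V'],x)$ has the same unifiers as
the pair
\[
u_1\Eq h(v_1,x),\qquad [u_2,\dots,u_k\mid U']\Eq\bc([v_2,\dots,v_k\mid V'],u_1).
\]
Repeating this step $k$ times gives the row. The fifth row follows from
\eqref{a4} in the same way, with $v_1$ passed on instead of $u_1$.
\end{proof}

\noindent\textbf{The Algorithm $\A$.} Compute $\ell$, and reject if it does not
exist. Otherwise accept if and only if $\E$ is unifiable modulo $E$.

\begin{prop}\label{reduce}
For every element theory $E$, the algorithm $\A$ decides unifiability. It runs
in polynomial time, apart from one call to a decision procedure for
$E$-unifiability.
\end{prop}

\begin{proof}
By \eqref{a1} and \eqref{a3}, setting every $U'$ to $\nil$ solves $\T$, whatever
values the element variables have. So $\E\cup\T$ is unifiable if and only if
$\E$ is. Apply Proposition~\ref{main} and Lemma~\ref{least}.
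\end{proof}

The complexity results now concern elements only.

\section{Solving $\BC$-Unification problems}\label{solve}

\subsection{$\BC_0$-Unification is Polynomial and Finitary}

\begin{prop}\label{bc0-p}
Unifiability modulo $\BC_0$ is decidable in polynomial time.
\end{prop}

\begin{proof}
The call made by $\A$ is to syntactic unification.
\end{proof}

To describe all unifiers, we note that away from $\nil$ the symbol $\bc$ behaves
like a free symbol.

\begin{lem}\label{free}
In $\BC_0$, let $S,T\not\approx\nil$. The normal form of $\bc(S,s)$ has more
symbols than that of $S$; in particular $\bc(S,s)\not\approx\nil$. If
$\bc(S,s)\approx\bc(T,t)$, then $S\approx T$ and $s=t$.
\end{lem}

\begin{proof}
Use \eqref{bcnf} with $b_0=s$, noting that $k>0$ or $R\ne\nil$. The first claim
is then clear. Since $h$ is free, the term \eqref{bcnf} determines each $a_i$
and $R$. It also determines $s$: from $b_1$ if $k>0$, and from $R^\circ$ if
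$k=0$.
\end{proof}

\begin{prop}\label{bc0-fin}
$\BC_0$ is finitary, and finite complete sets of unifiers are computable.
\end{prop}

\begin{proof}
We may assume that $\ell$ exists. For each set $N$ of tail variables $U'$, form
$\Q_N$ from $\E\cup\T$ by substituting $\nil$ for the members of $N$, rewriting
with \eqref{a1}, and deleting the equations $\nil\Eq\nil$. If $\Q_N$ is
syntactically unifiable, let $\theta_N$ be its mgu, extended by $U'\mapsto\nil$
for $U'\in N$. Each $\theta_N$ unifies $\E\cup\T$. We show that every unifier
$\tau$ of $\E\cup\T$ is an instance of some $\theta_N$. By
Proposition~\ref{main}, the $\rho\theta_N$ then form a complete set for $\p$.

Take $N=\{U': U'\tau\approx\nil\}$. Then $\tau$ unifies $\Q_N$. By
Lemma~\ref{free}, no list built with $\bc$ from a variable outside $N$ becomes
$\nil$ under $\tau$. So $\nil$ does not occur in $\Q_N$, and $\bc$ is the only
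list symbol there. Run the standard algorithm on $\Q_N$. The substitution
$\tau$ unifies, modulo $\approx$, every system produced: decomposition is
justified by Lemma~\ref{free} for $\bc$ and by freeness for $h$, and the other
steps are valid in any theory. The algorithm cannot fail on elements, where
$\approx$ is identity. On lists there can be no clash, and the size claim in
Lemma~\ref{free} excludes an occur-check failure. So it reaches a solved form,
which $\tau$ unifies; that is, $\tau\approx\theta_N\tau$.
\end{proof}

\subsection{$\BC_1$-Unification is NP-Complete}

Modulo the element theory of $\BC_1$, the elements form a vector space over
$\mathbb F_2$ on which $e$ is injective. A basis is given by the \emph{atoms}:
the variables, the free constants, and the elements $e(a)$.

\begin{prop}\label{bc1-np}
Unifiability modulo $\BC_1$ is NP-complete.
\end{prop}

For the elements, \cite{LMCS} invokes the NP-completeness of XOR-unification
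with free symbols, citing~\cite{GNW}. We include a direct proof. The upper
bound follows the combination method of Baader and Schulz~\cite{BaSch}. The
lower bound adapts a coloring equation of Ravishankar, Gero and
Narendran~\cite{RGN}, and needs only $h$ and constants in the input.

\begin{proof}
By Proposition~\ref{reduce}, for membership in NP we need only treat a system
of element equations. Expand $h$ and name subterms, so that it consists of
linear equations and equations $y_i\Eq e(x_i)$, $1\le i\le m$. A
\emph{certificate} assigns to each variable a formal sum of constants of the
system and of new symbols $\alpha_1,\dots,\alpha_m$, such that:
\begin{enumerate}
\item[(a)] the linear equations hold;
\item[(b)] $y_i$ is assigned a single symbol $\alpha_{j(i)}$, and the sum for
$x_i$ contains no $\alpha_j$ with $j\ge j(i)$;
\item[(c)] $x_i$ and $x_{i'}$ are assigned the same sum whenever $j(i)=j(i')$.
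\end{enumerate}
This can be checked in polynomial time. Given a certificate, interpret
$\alpha_1,\alpha_2,\dots$ in turn: $\alpha_j$ is $e$ applied to the value of
$x_i$ if $j=j(i)$, and is $0$ if there is no such $i$. By (b) and (c) this is
well defined, and it yields a unifier. Conversely, given a unifier $\sigma$,
call the distinct atoms among the $y_i\sigma$ $\alpha_1,\alpha_2,\dots$, in
nondecreasing order of the nesting depth of $e$ in their reduced forms. From
each value of $\sigma$, erase all summands other than these atoms and the
constants of the system. Erasing is linear, which gives (a). The summands of
$x_i\sigma$ are shallower than $e(x_i\sigma)$, which gives (b). Injectivity of
$e$ gives (c).

For hardness we reduce from graph 3-colorability, which is
NP-complete~\cite{GJ}. Take constants $c_1,c_2,c_3$ and put
$\langle t\rangle=h(t,c_1)$, an atom that depends injectively on $t$. Take a
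variable $x_p$ for each vertex $p$. For each edge $pq$, with fresh $z$ and $w$,
write
\[
h(\langle x_p\rangle,\langle x_q\rangle)\Eq h(\langle c_1\rangle,w),\qquad
h(w,\langle z\rangle)\Eq h(\langle c_2\rangle,\langle c_3\rangle).
\]
A suitable $w$ exists if and only if
$\langle x_p\rangle\oplus\langle x_q\rangle\oplus\langle z\rangle\approx
\langle c_1\rangle\oplus\langle c_2\rangle\oplus\langle c_3\rangle$.
As atoms are linearly independent, this says that $x_p,x_q,z$ are
$c_1,c_2,c_3$ in some order. So the system is unifiable exactly when the graph
is 3-colorable.
\end{proof}

\begin{prop}\label{bc1-inf}
$\BC_1$ is not finitary.
\end{prop}

\begin{proof}
Consider $U\Eq\bc(U,x)$. Put $a=e(0)$, so that $h(a,a)\approx a$. Then
$x\mapsto a$, $U\mapsto[a,\dots,a]$ is a unifier for a list of any length. Now
let $\theta$ be any unifier, and let $[a_1,\dots,a_k\mid R]$ be the normal form of
$U\theta$. By \eqref{bcnf} we have $R^\circ=R$, which forces $R=\nil$. So all
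instances of $\theta$ give $U$ the same length $k$, and no finite set of
unifiers is complete.
\end{proof}

\subsection{An Illustrative Example}

\begin{exa}\label{example}
Let $\p=\{U\Eq\bc(U,x),\ U\Eq\cons(y,V)\}$. Then $\ell(U)=1$, $\ell(V)=0$, and
\[
\E=\{u_1\Eq h(u_1,x),\ u_1\Eq y\},\qquad \T=\{U'\Eq\bc(U',u_1),\ U'\Eq V'\}.
\]
Modulo $\BC_0$, the set $\E$ fails the occur-check. Modulo $\BC_1$, it is solved
by giving $u_1,x,y$ the value $e(0)$, and so $\p$ is solved with
$U\mapsto[e(0)]$ and $V\mapsto\nil$. In~\cite{LMCS}, rule (L3.c) replaces the
first equation of $\p$ by $U\Eq\nil$, after which rule (L7) reports failure.
Thus (L3.c) loses solutions modulo $\BC_1$.
\end{exa}

\section{The Cipher-Decipher Theory $\DBC$}\label{dbc}

The rule $g(h(x,y),y)\to x$ decreases size and has no critical pairs, so it is
convergent. For elements $s,t$ in normal form, $h(s,t)$ is in normal form. So
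is $g(s,t)$, unless $s=h(r,t)$ for some $r$, in which case it reduces to $r$.

\begin{prop}\label{dbc-np}
Unifiability modulo $\DBC$ is NP-complete.
\end{prop}

The guess below is a narrowing step (cf.~\cite{Hullot}). Both it and the
clause equation are taken from~\cite{LMCS}.

\begin{proof}
By Proposition~\ref{reduce}, we need only treat element equations. Name
subterms so that $g$ occurs only in equations $u\Eq g(v,w)$ with $u,v,w$
variables. Guess some of these equations, replace each by $v\Eq h(u,w)$, and
test for syntactic unifiability. A syntactic unifier of the new system solves
the old one modulo $E$. Conversely, a unifier of the old system with values in
normal form solves the new one syntactically, if we replace exactly the
equations whose right side it makes reducible. So the problem is in NP.

For hardness we use monotone 1-in-3 SAT: given clauses of three propositional
variables, make exactly one variable true in each. This problem is
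NP-complete~\cite{Schaefer,GJ}. Take constants $a,b,c$ and put
$F_s(t)=g(h(t,b),s)$. For $s,t$ in normal form, $F_s(t)$ reduces to $t$ if
$s=b$, and is in normal form otherwise. For each clause $\{x,y,z\}$ write
\[
F_x(F_y(F_z(a)))\Eq F_c(a).
\]
Under a substitution in normal form, the left side keeps one layer $F_s$ for
each of the three values $s$ that differs from $b$. So the equation holds
exactly when one value is $c$ and the other two are $b$. Read $c$ as true and
$b$ as false.
\end{proof}

\begin{prop}\label{dbc-inf}
$\DBC$ is not finitary.
\end{prop}

\begin{proof}
Consider $\db(V,c)\Eq\db(W,c)$, with $c$ a constant. Put $v_0=w_0=c$ and, for
$i\ge1$,
\[
(v_i,w_i)=\begin{cases}
\bigl(h(g(c,w_{i-1}),v_{i-1}),\ c\bigr)&\text{if $i$ is odd},\\
\bigl(c,\ h(g(c,v_{i-1}),w_{i-1})\bigr)&\text{if $i$ is even}.
\end{cases}
\]
Then $g(v_i,v_{i-1})\approx g(w_i,w_{i-1})$, so
$\sigma_m=\{V\mapsto[v_1,\dots,v_m],\ W\mapsto[w_1,\dots,w_m]\}$ is a unifier for
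every $m$. No element with $h$ at the root equals $c$, so $v_i\not\approx w_i$ for
$i\ge1$. We claim that if $\sigma_m$ is an instance of a unifier $\theta$, then
$|V\theta|\ge m-1$. It follows that no finite set of unifiers is complete.

By Lemma~\ref{nf}, the normal forms of $V\theta$ and $W\theta$ are
$[s_1,\dots,s_k\mid R]$ and $[t_1,\dots,t_k\mid S]$, with the same $k$ and with no
$\cons$ in $R$ or $S$. Put $s_0=t_0=c$. Applying \eqref{a4} and cancelling $\cons$
gives $\db(R,s_k)\approx\db(S,t_k)$. Suppose that $k\le m-2$. One substitution
takes $R$ and $S$ to $[v_{k+1},\dots,v_m]$ and $[w_{k+1},\dots,w_m]$. Each of these
lists has at least two entries, and hence contains $c$. So neither $R$ nor $S$
is $\nil$. By \eqref{bcnf}, neither has $\bc$ at the root, since all entries of
its instances would then have $h$ at the root. Thus $\db(R,s_k)$ and
$\db(S,t_k)$ are normal forms. This gives $R\approx S$, and so $v_m\approx w_m$, a
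contradiction.
\end{proof}

\section{Conclusion}

Unfolding to least lengths reduces unifiability modulo block chaining to
unifiability of elements, in polynomial time and for any element theory. The
complexity results for $\BC_0$, $\BC_1$ and $\DBC$ are instances of this
reduction. Of the three theories only $\BC_0$ is finitary. For the other two,
Proposition~\ref{main} still describes all unifiers exactly, provided the tail
equations are kept as constraints. The argument uses the absence of symbols
from lists to elements, so it does not cover the extension by
$\mathit{car}$ and $\mathit{cdr}$ that is sketched at the end of~\cite{LMCS}.

\section*{Appendix: On the Normal Forms of Lists}

\begin{proof}[Proof of Lemma~\ref{nf}]
A list term is a word in the unary operators $\cons(a,\cdot)$, $\bc(\cdot,a)$
and $\db(\cdot,a)$, applied to $\nil$ or to a variable; here $a$ ranges over
elements modulo $E$. Rules \eqref{a1}, \eqref{a3} and \eqref{a5} shorten the
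word. Rules \eqref{a2} and \eqref{a4} keep its number of letters and move a
$\cons$ one place outward. So rewriting terminates.

The only overlaps are those of \eqref{a5} with \eqref{a1} and \eqref{a2}. The
term $\db(\bc(\nil,z),z)$ reduces to $\nil$ either way. The term
$\db(\bc(\cons(x,Y),z),z)$ reduces by \eqref{a5} to $\cons(x,Y)$, and by
\eqref{a2} and \eqref{a4} to
\[
\cons\bigl(g(h(x,z),z),\ \db(\bc(Y,h(x,z)),h(x,z))\bigr).
\]
This also reduces to $\cons(x,Y)$, by \eqref{a5} and $g(h(x,z),z)\approx x$.
Confluence follows by Newman's lemma.

In a normal form, neither $\bc$ nor $\db$ is applied directly to $\nil$ or to a
$\cons$, which gives the stated shape. No rule changes the number of
occurrences of $\cons$, which gives (i) and (ii). No left side has $\cons$ at the
root, which gives (iii).
\end{proof}

\end{document}
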